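\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\renewcommand{\o}{\omega}

\begin{document}
\title{A direct proof of the pressure Hessian criterion\\ for the Euler equations in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the blow up criteria of Chae and Constantin for solutions $u\in C([0,T);W^{2,q}(\R^3))$, $3<q<\infty$, of the incompressible Euler equations, and of their localized versions. It uses neither the Beale--Kato--Majda theorem nor its localization. Their integral condition and their Type I condition are both special cases of
$$\int_{t_0}^t (T-s)\|D^2p(s)\|_{L^\infty}\,ds\le c\log\frac1{T-t}+C,\qquad c<2,$$
and we show that this bound excludes blow up at $t=T$. In particular, the Type I threshold rises from $1$ to $2$.

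\medskip
\noindent{\bf keywords:} Euler equations, pressure Hessian, Type I condition, local regularity
\end{abstract}

\section{Introduction}
The velocity $u$ and the pressure $p$ of an ideal incompressible fluid in $\R^3$ obey
$$
(E)\qquad u_t+u\cdot\nabla u=-\nabla p,\qquad \nabla\cdot u=0 .
$$
We write $\o=\nabla\times u$ for the vorticity. The Cauchy problem is locally well posed in $W^{2,q}(\R^3)$ for $3<q<\infty$ \cite{kp}. By the Beale--Kato--Majda (BKM) theorem \cite{bkm,kp}, the solution continues past $T$ if $\int_0^T\|\o\|_{L^\infty}dt<\infty$. Blow up from smooth compactly supported data was announced by OpenAI in 2026; see the exposition \cite{zheng}.

Chae and Constantin \cite{cc1} found conditions on $D^2p$ that exclude blow up. Their proof, and its streamlined form in \cite{cc2}, bounds the vorticity by applying a Gronwall argument to Ohkitani's relation $(\partial_t+u\cdot\nabla)^2\o=-(D^2p)\,\o$ \cite{ohk}. It then invokes the BKM theorem or, in a ball, the much longer localized BKM theorem of Chae and Wolf \cite{cw2}.

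We show that neither theorem is needed. The hypotheses of \cite{cc1} in fact give $|\o|\le C(T-t)^{-\gamma}$ with $\gamma<1$. They also control $\Delta p$, and so limit the growth of $\|u\|_{W^{2,q}}$ to a power of $(T-t)^{-1}$. One interpolation between these two bounds makes $\|\nabla u\|_{L^\infty}$ integrable. The same argument works in a ball.

Below, $|D^2p|$ is the operator norm. A larger matrix norm would only strengthen the hypotheses.

\begin{thm}\label{global}
Suppose that $(u,p)\in C^1(\R^3\times(0,T))$ solves (E) and that $u\in C([0,T);W^{2,q}(\R^3))$, where $3<q<\infty$. Put
$$m(t)=\|D^2p(t)\|_{L^\infty},\qquad g(t)=\int_0^t m(s)\,ds.$$
Each of the following conditions implies $\limsup_{t\nearrow T}\|u(t)\|_{W^{2,q}}<\infty$.
\begin{itemize}
\item[(i)] $\displaystyle\int_0^T\!\!\int_0^t g(s)\exp\Big(\int_s^t g(\sigma)\,d\sigma\Big)ds\,dt<\infty$.
\item[(ii)] $\displaystyle\limsup_{t\nearrow T}\,(T-t)^2m(t)<2$.
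\item[(iii)] There are $t_0\in(0,T)$, $c\in[0,2)$ and $C<\infty$ such that
\begin{equation}\label{avg}
\int_{t_0}^t(T-s)\,m(s)\,ds\le c\log\frac1{T-t}+C\qquad\text{for } t_0\le t<T .
\end{equation}
\end{itemize}
\end{thm}

\noindent{\bf Remark 1.1 } Part (i), and part (ii) with $1$ in place of $2$, make up \cite[Theorem 1.1]{cc1}. The refinements in \cite{cc2} also have threshold $1$ for (E). They involve only certain components of $D^2p$ and are not covered by Theorem \ref{global}.

\begin{thm}\label{local}
Let $B=B(x_0,\rho)$ and $3<q<\infty$. Suppose that $(u,p)\in C^1(B\times(T-\rho,T))$ solves (E), that
$$u\in C([T-\rho,T);W^{2,q}(B))\cap L^\infty(T-\rho,T;L^2(B)),$$
and that
\begin{equation}\label{speed}
\int_{T-\rho}^T\|u(t)\|_{L^\infty(B)}\,dt<\infty .
\end{equation}
If one of (i), (ii), (iii) holds with $m(t)=\|D^2p(t)\|_{L^\infty(B)}$ and with initial time $T-\rho$ instead of $0$, then
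$$\limsup_{t\nearrow T}\|u(t)\|_{W^{2,q}(B(x_0,r))}<\infty\qquad\text{for every } r\in(0,\rho).$$
\end{thm}

\noindent{\bf Remark 1.2 } This contains \cite[Theorem 1.2]{cc1}.

\medskip
\noindent{\bf Remark 1.3 } Several ingredients come from earlier work. A remark in \cite{cc1} points out that the Lagrangian form of (E) and Cauchy's formula can serve as the starting point. The form $\int e^G dt<\infty$ of (i), used below, appears in \cite{cc2}. Chae and Wolf \cite{cw1}, working with a Type I bound on $\nabla u$, already estimate $D^2u$ twice, first to get polynomial growth and then to get boundedness, and they use a cutoff that moves inward. The identity \eqref{point} is classical. What we add is the reduction to \eqref{avg}, the inequality \eqref{ric}, and the use of \eqref{point} to bypass the BKM theorems.

\section{Proofs of the main theorems}
We write $\tau=T-t$. Constants $C$ may depend on the solution, but not on $t$ or on the particle labels. Let $X(a,t)$ be the flow of $u$ with $X(a,t_0)=a$. It is $C^1$, preserves volume, and satisfies Cauchy's formula \cite[Chapter 1]{mb}
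\begin{equation}\label{cauchy}
\o(X(a,t),t)=\nabla_aX(a,t)\,\o(a,t_0).
\end{equation}
We use two textbook inequalities. The first is the Calder\'on--Zygmund inequality \cite{ste}: for $1<\ell<\infty$ and $v\in W^{1,\ell}(\R^3)$,
\begin{equation}\label{cz}
\|\nabla v\|_{L^\ell}\le C\big(\|\nabla\times v\|_{L^\ell}+\|\nabla\cdot v\|_{L^\ell}\big),
\end{equation}
and the Leray projector $\mathbb P$ is bounded on $L^\ell$. The second is the Gagliardo--Nirenberg inequality \cite{nir}: on $\R^3$ or on a ball, for $3<q\le\ell<\infty$,
\begin{equation}\label{gn}
\|v\|_{L^\infty}\le C\|v\|_{L^\ell}^{1-\theta}\|v\|_{W^{1,q}}^{\theta},\qquad
\theta=\frac{3/\ell}{3/\ell+1-3/q}.
\end{equation}
Note that $\theta\to0$ as $\ell\to\infty$.

\medskip
\noindent{\bf Proof of Theorem \ref{global}: }
{\it\underline{Reduction to (iii).}} Condition (ii) gives (iii) by integration. Assume (i), so that $g$ is finite on $[0,T)$, and put
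$$G(t)=\int_0^tg(s)\,ds=\int_0^t(t-s)\,m(s)\,ds.$$
The inner integral in (i) equals $e^{G(t)}-1$. As $G$ is nondecreasing, $(T-t)e^{G(t)}\le\int_0^Te^{G}ds<\infty$. With $t'=T-\tau/3$ we have $T-s\le\frac32(t'-s)$ for $s\le t$, and hence
$$\int_0^t(T-s)\,m(s)\,ds\le\frac32\,G(t')\le\frac32\log\frac1\tau+C .$$
This is (iii) with $c=\frac32$.

From now on we assume (iii). With $k(t)=\tau m(t)+1/\tau$ and $\gamma=(c+1)/3<1$, it reads
\begin{equation}\label{k}
\int_{t_0}^tk(s)\,ds\le3\gamma\log\frac1\tau+C .
\end{equation}

\noindent{\it\underline{Step 1. The vorticity.}} For $a\ne b$ let $z(t)=(X(a,t)-X(b,t))/|a-b|$. By (E) we have $X_{tt}=-\nabla p(X,t)$, so $|z''|\le m|z|$. Also $|z(t_0)|=1$ and $|z'(t_0)|\le A_0:=\|\nabla u(t_0)\|_{L^\infty}$. Taylor's formula gives
$$|z(t)|\le y(t):=1+A_0(t-t_0)+\int_{t_0}^t(t-s)|z''(s)|\,ds .$$
Since $y''=|z''|\le my$, the function $h=y'/y\ge0$ satisfies $h'\le m-h^2$. Therefore
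\begin{equation}\label{ric}
(\tau h+3\log y)'\le\tau m-\tau h^2+2h=k-\frac{(\tau h-1)^2}{\tau}\le k .
\end{equation}
Integrating and using \eqref{k}, we get $y\le C\tau^{-\gamma}$. Thus $|\nabla_aX|\le C\tau^{-\gamma}$, and \eqref{cauchy} yields
\begin{equation}\label{vor}
\|\o(t)\|_{L^\ell}\le C\tau^{-\gamma}\qquad\text{for } q\le\ell\le\infty .
\end{equation}

\noindent{\it\underline{Step 2. Polynomial growth.}} The divergence of (E) is $-\Delta p=\partial_iu_j\partial_ju_i$, with summation over $i,j$. Since $|\o|^2=|\nabla u|^2-\partial_iu_j\partial_ju_i$, this says that
\begin{equation}\label{point}
|\nabla u|^2=|\o|^2-\Delta p .
\end{equation}
Hence $|\nabla u|\le|\o|+\sqrt{3m}\le|\o|+k$, and \eqref{k} and \eqref{vor} give
\begin{equation}\label{log}
I(t):=\int_{t_0}^t\|\nabla u(s)\|_{L^\infty}ds\le3\log\frac1\tau+C .
\end{equation}
We combine this with the usual linear estimate
\begin{equation}\label{lin}
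\|u(t)\|_{W^{2,q}}\le Ce^{CI(t)} ,
\end{equation}
whose proof we recall. Differentiating the vorticity equation $\o_t+u\cdot\nabla\o=\o\cdot\nabla u$ gives, in the sense of distributions,
\begin{equation}\label{dvor}
(\partial_t+u\cdot\nabla)\nabla\o=f,\qquad |f|\le C\big(|\nabla u||\nabla\o|+|\o||D^2u|\big).
\end{equation}
Here $\nabla\o$ and $f$ are continuous in time with values in $L^q$, and the flow is $C^1$ and preserves volume. So \eqref{dvor} may be integrated along almost every trajectory. Integrating $u_t=-\mathbb P(u\cdot\nabla u)$ in time as well, we obtain
$$\|u(t)\|_{L^q}+\|\nabla\o(t)\|_{L^q}\le C+C\int_{t_0}^t\|\nabla u\|_{L^\infty}\|u\|_{W^{2,q}}\,ds .$$
By \eqref{cz} the left side controls $\|u(t)\|_{W^{2,q}}$, and Gronwall's lemma gives \eqref{lin}.

By \eqref{log} and \eqref{lin}, there is $K<\infty$ such that $\|u(t)\|_{W^{2,q}}\le C\tau^{-K}$.

\medskip
\noindent{\it\underline{Step 3. Interpolation.}} Fix $\ell<\infty$ so large that $(1-\theta)\gamma+\theta K<1$. By \eqref{gn}, \eqref{cz} and \eqref{vor},
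$$\|\nabla u(t)\|_{L^\infty}\le C\|\o(t)\|_{L^\ell}^{1-\theta}\|u(t)\|_{W^{2,q}}^\theta\le C\tau^{-(1-\theta)\gamma-\theta K}.$$
The right side is integrable up to $T$. So $I$ is bounded, and \eqref{lin} finishes the proof. $\square$

\medskip
\noindent{\bf Remark 2.1 } If one is willing to quote the BKM theorem, the proof ends with Step 1. The constant $2$ cannot be improved in that step. The pair
$$u=\frac1{2\tau}\,(-x_1-x_2,\;x_1-x_2,\;2x_3),\qquad p=\frac{x_1^2+x_2^2-4x_3^2}{4\tau^2}$$
solves (E) with $m=2/\tau^2$ and $|\o|=1/\tau$. This solution lies outside the classes of both theorems, so it does not show that $2$ is optimal for them.

\medskip
\noindent{\bf Proof of Theorem \ref{local}: } The reduction to (iii) is unchanged. Take $x_0=0$, write $B_r=B(0,r)$, and let $0<r<R<\rho$. We need the interior form of \eqref{cz}: for $j=0,1$ and $2\le\ell<\infty$,
\begin{equation}\label{int}
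\|u\|_{W^{j+1,\ell}(B_r)}\le C\big(\|\nabla^j\o\|_{L^\ell(B_R)}+\|u\|_{L^2(B_R)}\big).
\end{equation}
This holds because $-\Delta u=\nabla\times\o$. Indeed, in $B_R$ the field $u$ differs by a harmonic function from the curl of the Newtonian potential of $1_{B_R}\o$ (use this for $j=0$), and from the potential of $1_{B_R}\nabla\times\o$ (use this for $j=1$). The last term in \eqref{int} is bounded in time by hypothesis.

Put $\delta=(R-r)/3$. Increasing $t_0$ preserves (iii), and it only changes the constants in the estimates below, because $u$ is bounded in $W^{2,q}(B)$ away from $T$. By \eqref{speed} we may therefore assume $\int_{t_0}^T\|u\|_{L^\infty(B)}ds<\delta$. Define
$$\varphi(x,t)=\Big(R-|x|-\int_{t_0}^t\|u(s)\|_{L^\infty(B)}\,ds\Big)_+ .$$
Then $|\nabla\varphi|\le1$, $\varphi\ge\delta$ on $B_{r+\delta}$, and $\varphi=0$ outside $B_R$. No particle in $B$ moves faster than $\|u\|_{L^\infty(B)}$, so $\varphi$ is nonincreasing along trajectories. In particular, a trajectory through a point of $\{\varphi>0\}$ can be followed back to time $t_0$, and on the way it stays in $\{\varphi>0\}$.

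Since $B$ is convex, Step 1 applies to any two such trajectories and gives $\|\o(t)\|_{L^\infty(B_r)}\le C\tau^{-\gamma}$. As $r<\rho$ is arbitrary, this also holds on $B_R$. With $A(t)=\|\nabla u(t)\|_{L^\infty(B_R)}$, the pointwise identity \eqref{point} then gives
\begin{equation}\label{loclog}
I_R(t):=\int_{t_0}^tA(s)\,ds\le3\log\frac1\tau+C .
\end{equation}

Next we localize \eqref{lin}. Let $N(t)=\|\varphi\nabla\o(t)\|_{L^q}$. Applying \eqref{cz} to $\varphi\,\partial_iu$ gives $\|\varphi D^2u\|_{L^q}\le C(N+A)$. On $\{\varphi>0\}$ we have $|\o|\le CA$, and also $|\o|\le Ce^{I_R}$ by the vorticity equation. Thus the right side of \eqref{dvor} satisfies
$$\|\varphi f\|_{L^q}\le CA\,(N+e^{I_R}).$$
We integrate \eqref{dvor} along trajectories, use that $\varphi$ is nonincreasing on them, and take $L^q$ norms. The result is
$$N(t)\le N(t_0)+\int_{t_0}^t\|\varphi f\|_{L^q}\,ds\le Ce^{I_R(t)}+C\int_{t_0}^tAN\,ds .$$
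Gronwall's lemma gives $N\le Ce^{CI_R}$. By \eqref{int} with $j=1$, applied to $B_r\subset B_{r+\delta}$,
\begin{equation}\label{loclin}
\|u(t)\|_{W^{2,q}(B_r)}\le Ce^{CI_R(t)} .
\end{equation}

By \eqref{loclog} and \eqref{loclin}, $\|u(t)\|_{W^{2,q}(B_r)}\le C\tau^{-K}$ for some $K$. By \eqref{int} with $j=0$, $\|\nabla u(t)\|_{L^\ell(B_r)}\le C\tau^{-\gamma}$ for each $\ell\in[q,\infty)$. As in Step 3, \eqref{gn} with $\ell$ large shows that $\|\nabla u\|_{L^\infty(B_r)}$ is integrable up to $T$. This is true for every radius below $\rho$, and so for $R$. Hence $I_R$ is bounded, and \eqref{loclin} finishes the proof. $\square$

\end{document}
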